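\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\E}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}

\title{Distributed Multi-User Secret Sharing:\\ The Storage Cost of Secrecy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A dealer delivers one secret to each of $m$ users through $n$ passive storage nodes. For $m=\binom nk$, Soleymani and Mahdavifar gave a protocol with minimum communication complexity and storage overhead $1$ that hides each individual secret from every other user. They asked how much storage is needed to hide any $t$ secrets jointly, and in particular all of them. We answer both questions for communication-optimal protocols with $3\le k\le n/2$, large $n$, and fields of size polynomial in $m$. Perfect secrecy requires exactly $m-1+k\ceil{(m-1)/(n-k)}$ stored symbols, which lowers the overhead from $k$ to at most $2+o(1)$. For every threshold $t$, the optimal overhead is
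$\max\{1,\frac{n}{n-k}\cdot\frac{m+(k-2)t}{(k-1)m}\}+o(k/n)$.
We also treat arbitrary $m$. Under weak secrecy, both optima are attained simultaneously over every non-binary field. Under perfect secrecy, we determine the order of the excess storage for every integer budget of at least three downloads per user, and its leading constant when the budget leaves enough nodes to spare.
\end{abstract}

\begin{IEEEkeywords}
Secret sharing, distributed storage, multi-user security, expander graphs
\end{IEEEkeywords}

\section{Introduction}

In classical secret sharing \cite{Shamir,Blakley}, a dealer hands the shares of a single secret directly to the participants. In a storage system the shares are kept on servers, and the same servers are used by many clients, each with a secret of its own. Soleymani and Mahdavifar \cite{SM} introduced a model for this setting. Their main theorem states that, for certain parameters, the stored data and the downloaded data can be minimized simultaneously. The resulting protocol protects secrets only one at a time, and a user may learn a linear combination of two secrets of other users. Their protocol without such leakage has a storage overhead as large as $n/2$. In this paper we determine how much storage stronger secrecy requires.

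\subsection{System Model}

There are $n$ nodes and $m$ users. The secrets $s_1,\dots,s_m$ are independent and uniform in $\Fq$. We write $[n]=\{1,\dots,n\}$ and $s_S=(s_j)_{j\in S}$. Logarithms are natural unless a base is shown.

\begin{definition}
In a \emph{distributed secret sharing protocol} (DSSP), the dealer encodes the secrets, possibly with private randomness, and stores $w_i$ symbols of $\Fq$ at node $i$. User $j$ has an \emph{access set} $A_j\subseteq[n]$. It downloads a fixed set of the symbols stored in $A_j$ and recovers $s_j$ from them without error. For $1\le t\le m-1$, the DSSP is \emph{$t$-secure} if, for every user $l$ and every set $S$ of at most $t$ other users, $s_S$ is independent of the entire content of the nodes in $A_l$.
\end{definition}

The cases $t=1$ and $t=m-1$ are \emph{weak} and \emph{perfect} secrecy. As in \cite{SM}, the access sets are part of the design. Nodes only serve stored symbols and perform no computation. With $W=\sum_iw_i$, the \emph{storage overhead} is $\SO=W/m\ge1$. The \emph{communication complexity} $C$ is the total number of symbols downloaded by all users. A DSSP is \emph{communication-optimal} if its $C$ is the minimum over all weakly secure DSSPs with the same $n$ and $m$. This minimum is the same for every $t$, and secure DSSPs exist exactly when $m\le M:=\binom n{\floor{n/2}}$ \cite{SM}. All our lower bounds cover nonlinear protocols.

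\subsection{Main Results}

Let $m=\binom nk$ with $k\le n/2$. The main theorem of \cite{SM} gives, under a condition on $q$, a communication-optimal DSSP with $\SO=1$ and $t=1$. We first remove the condition on $m$ and replace the condition on $q$ by $q\ge3$, which cannot be dropped (Theorem~\ref{thm:weak}).

Our principal results concern larger $t$, with $m=\binom nk$, $3\le k\le n/2$, and $n$ large. Theorem~\ref{thm:perfect} gives the exact minimum storage of a communication-optimal, perfectly secure DSSP. Theorem~\ref{thm:trade} gives the optimal overhead for every $t$, up to $o(k/n)$. In particular, the largest threshold compatible with both $\SO=1$ and optimal communication is
\begin{equation}\label{eq:free}
t=\Big(1-(1+o(1))\,\frac{k-1}{k-2}\cdot\frac kn\Big)m .
\end{equation}

Finally, Theorem~\ref{thm:budget} treats perfect secrecy for every $m$ when more communication is allowed. With no constraint on communication, the optimal overhead is
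\[
1+\frac{1+o(1)}{\log_2(M/m)}
\]
whenever $m/n\to\infty$ and $M/m\to\infty$.

\subsection{Related Works}

For a given access structure with nodes of equal size, the capacity region was found by Khalesi, Mirmohseni and Maddah-Ali \cite{KMM} under weak secrecy, and by Wu, Liu and Kang \cite{WLK} under perfect secrecy. Chigullapally \emph{et al.} \cite{CAKL} studied weak secrecy with several secrets per user, and obtained overhead $1$ for storage sets of equal size over suitable fields.

The closest work is \cite{WLK}. Its converse is the argument of our Lemma~\ref{lem:hall}, and we follow it in designing the decoding matrix rather than the encoder. Applied to the family of all $k$-sets, its scheme already has overhead about $n/(n-k)$. However, each user then reads its $k$ nodes in full, which is about $km/(n-k)$ symbols per secret symbol instead of $k$. Capacity regions do not account for downloads, and the download constraint changes the answer for $k=2$ and for intermediate $t$ (Lemma~\ref{lem:lower}). Nor do they optimize over access structures, which is the issue in Section~\ref{sec:budget}.

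The Hall-type conditions below resemble those defining combinatorial batch codes \cite{PSW}. Stopping sets come from the theory of low-density parity-check codes \cite{Di}.

\section{DSSPs and Their Download Graphs}

The \emph{download graph} of a DSSP joins each user to the stored symbols that it downloads. For a set $S$ of users or a set $T$ of symbols, $\Gamma(S)$ and $\Gamma(T)$ denote the sets of neighbors. Let $\Gamma_l(S)$ be the part of $\Gamma(S)$ stored outside $A_l$, and let $h_l$ be the number of all symbols stored outside $A_l$. Let $B_j\subseteq A_j$ be the set of nodes from which user $j$ downloads.

\begin{lemma}\label{lem:hall}
In a $t$-secure DSSP, $|\Gamma(S)|\ge|S|$ for all $S$, and $|\Gamma_l(S)|\ge|S|$ whenever $l\notin S$ and $|S|\le t$.
\end{lemma}
\begin{proof}
The symbols in $\Gamma(S)$ determine $s_S$, which takes $q^{|S|}$ values. In the second case, fix the content of $A_l$. Then $s_S$ still takes $q^{|S|}$ values, and it is determined by the symbols in $\Gamma_l(S)$.
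\end{proof}

In particular $B_j\not\subseteq A_l$ for $j\ne l$, so the sets $B_j$ form a \emph{Sperner family}: none contains another. A Sperner family $\mathcal F$ on $u$ points satisfies $\sum_{B\in\mathcal F}\binom u{|B|}^{-1}\le1$ \cite{Lubell}. By Jensen's inequality, a uniformly random member $B$ therefore satisfies
\begin{equation}\label{eq:lym}
\log|\mathcal F|\le\E\log\binom u{|B|}.
\end{equation}

\begin{lemma}\label{lem:rigid}
Let $m=\binom nk$ with $k\le n/2$. A weakly secure DSSP is communication-optimal if and only if its access sets are all the $k$-subsets of $[n]$ and each user downloads exactly one symbol from each of its nodes.
\end{lemma}
\begin{proof}
Such DSSPs exist and have $C=km$: split each secret independently into $k$ additive shares. The function $j\mapsto\log\binom nj$ is strictly concave and increases up to $k$. Hence there is $\lambda>0$ with $\log\binom nj\le\log m+\lambda(j-k)$ for all $j$, with equality only at $j=k$. By \eqref{eq:lym}, $C\ge\sum_j|B_j|\ge km$, and equality forces $|B_j|=k$ for all $j$. Then $A_j=B_j$, since a larger set would contain another $B_l$.
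\end{proof}

Our constructions are linear. Let $D$ be an $m\times W$ matrix of rank $m$ whose nonzero entries lie on the edges of the intended download graph. The dealer stores a uniformly random solution $y$ of $Dy=s$, and user $j$ decodes with row $j$. Let $D_l$ be obtained by deleting row $l$ and the columns stored in $A_l$.

\begin{lemma}\label{lem:linear}
If any $t$ rows of each $D_l$ are linearly independent, then this DSSP is $t$-secure.
\end{lemma}
\begin{proof}
The vector $y$ is uniform in $\Fq^W$. Given the symbols in $A_l$, the vector $s_S$ is a surjective affine function of the other symbols, so it is uniform.
\end{proof}

\section{Weakly Secure DSSP with Any Number of Users}

If $m\le n$, each secret can be stored on its own node. So let $\binom n{k-1}<m\le\binom nk$ with $2\le k\le n/2$. We need a Sperner family of $m$ sets with the least \emph{volume}, that is, the least sum of sizes. Such families are known (see \cite{Clements,GHKLR}), and we recall the description.

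Let $\partial(b)$ be the number of $(k-1)$-sets contained in at least one of the first $b$ sets of size $k$ in colexicographic order. Let $b$ be the least nonnegative integer with
\begin{equation}\label{eq:b}
b-\partial(b)\ge m-\binom n{k-1}.
\end{equation}
Then $k+1\le b\le m$. Equality holds in \eqref{eq:b}, since its left side grows by at most one at each step. Let $\mathcal A$ consist of the first $b$ sets of size $k$ and all $(k-1)$-sets contained in none of them. This is a Sperner family of $m$ sets with volume $(k-1)m+b\le km$.

This volume is minimal. By the flat antichain theorem of Kisv\"olcsey and Lieby (see \cite{Kis} and \cite[Theorem~1.1]{GHKLR}), every Sperner family has the same cardinality and volume as one with at most two, consecutive, set sizes. For a family of minimum volume these sizes must lie in $\{k-1,k\}$. By the Kruskal--Katona theorem, any $b'$ sets of size $k$ contain at least $\partial(b')$ sets of size $k-1$. So the number $b'$ of $k$-sets in that family satisfies \eqref{eq:b}, and $b'\ge b$.

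\begin{theorem}\label{thm:weak}
For every $n<m\le M$ and every $q\ge3$, there is a weakly secure DSSP with $\SO=1$ and the optimal communication complexity $C=(k-1)m+b$. For $q=2$, the same $C$ is attained with $W\le m+1$. The extra bit is necessary when $m=\binom nk$ and $k$ is even.
\end{theorem}
\begin{proof}
The lower bound on $C$ holds because the sets $B_j$ form a Sperner family. For the construction we use the access structure $\mathcal A$ and, following \cite{SM}, one seed symbol per node.

Choose $n$ \emph{seed users}. The first $k+1$ are the $k$-subsets of $[k+1]$. For each $i>k+1$, take $[k-1]\cup\{i\}$ if it belongs to $\mathcal A$. Otherwise no $k$-set in $\mathcal A$ contains $i$, and we take $[k-2]\cup\{i\}\in\mathcal A$. A seed user reads the seed symbols of its nodes. Every other user reads a new symbol of its own at one of its nodes, and the seed symbols at the rest. Put $1$ on all edges.

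The square matrix $D$ is block triangular. One diagonal block is $J-I$ of order $k+1$, where $J$ is the all-one matrix, and the other diagonal entries are $1$. The kernel of $J-I$ contains only constant vectors. Thus, if $J-I$ is singular, it has rank $k$ and its adjugate is a nonzero multiple of $J$. Replacing one of its entries $1$ by an element outside $\{0,1\}$ then makes it invertible. For $q=2$ we instead treat the user $[k]$ as a non-seed user, which gives rank $m$ with $m+1$ symbols. Since $\mathcal A$ is a Sperner family, no row of any $D_l$ is zero, and Lemma~\ref{lem:linear} applies.

Finally, let $q=2$ and $W=m=\binom nk$ in a communication-optimal DSSP. The decoding map $y\mapsto s$ is then a bijection of $\mathbb F_2^m$, and $y$ is uniform. By Lemma~\ref{lem:rigid}, each secret is a function of $k$ bits, any $k-1$ of which are seen by another user. Weak secrecy implies that flipping any one of these bits flips the secret. If $k$ is even, flipping all stored bits changes no secret, a contradiction.
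\end{proof}

For example, for $n=5$ and $m=7$ the family $\mathcal A$ consists of $\{5\}$ and the six pairs in $[4]$. The optimum is $C=13$, while the lower bound of \cite{SM} is $11$.

\section{Communication-Optimal DSSPs with Threshold and Perfect Secrecy}

In this section $m=\binom nk$ with $k\le n/2$, and users are identified with $k$-sets. Define
\[
F(h)=h+k\ceil{\frac h{n-k}},\qquad
\rho=\frac{n}{(n-k)m}\Big(t+\frac{m-t}{k-1}\Big).
\]
If at least $F(h)$ symbols are spread \emph{evenly}, so that the $w_i$ differ by at most one, then $h_l\ge h$ for all $l$.

Asymptotic statements refer to sequences with $n\to\infty$ and $3\le k\le n/2$, in which $k$ is constant or $k\to\infty$. Every sequence of counterexamples with $n\to\infty$ has a subsequence of one of these two kinds. Hence the resulting theorems hold uniformly in $k$.

\subsection{Lower Bounds on the Storage Overhead}

\begin{lemma}\label{lem:lower}
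Every communication-optimal $t$-secure DSSP satisfies the following.
\begin{enumerate}
\item[(a)] $W\ge F(t)$.
\item[(b)] If $k=2$ and $t\ge2$, then $\SO\ge2$.
\item[(c)] If $k\ge3$, then $\SO\ge\rho-o(k/n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By Lemmas~\ref{lem:hall} and~\ref{lem:rigid}, the $n-k$ smallest nodes hold at least $t$ symbols. Each remaining node holds at least $\ceil{t/(n-k)}$.

(b) Apply Lemma~\ref{lem:hall} to $A_l=\{a,b\}$ and the users $\{a,i\}$, $\{b,i\}$. These two users must read different symbols at node $i$. So no symbol is read twice.

(c) We may assume $\rho>1$, which implies $m-t<2km/n$. If $k\to\infty$, then (a) gives $\SO\ge\rho-4k/(n(k-1))$, as required. Let $k$ be constant, fix $l$, and put
\[
j=\floor{\frac{m-t-2}{k-1+n^{-1/2}}}.
\]
It suffices to show $h_l\ge t+j$, since the average of the $h_l$ is $(1-k/n)W$. As $h_l\ge t$, assume $j\ge1$. We find a set $T$ of $j$ symbols outside $A_l$ with
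\begin{equation}\label{eq:T}
|\Gamma(T)|\le(k-1+n^{-1/2})j+1\le m-t-1.
\end{equation}
Then some $t$ users other than $l$ have no neighbor in $T$, and Lemma~\ref{lem:hall} gives $h_l-j\ge t$.

If $j$ symbols outside $A_l$ have degree less than $k$, take them. Otherwise at least $t-j=m-O(m/n)$ symbols outside $A_l$ have degree at least $k$. There are $km$ edges in all. Hence the set $Z$ of symbols outside $A_l$ of degree exactly $k$ has size $m-O(m/n)$, and only $O(m/n)$ users have fewer than $k$ neighbors in $Z$.

In the graph induced on $Z\cup\Gamma(Z)$, discard each component that contains such a user and has fewer than $\sqrt n$ symbols. This removes $O(m/\sqrt n)$ symbols. List the remaining symbols component by component, so that each symbol, except the first of its component, shares a neighbor with an earlier one. The first $v$ symbols of a component have at most $(k-1)v+1$ neighbors. A remaining component with $v<\sqrt n$ symbols is $k$-regular, so it has exactly $v$ users. Therefore the first $j$ symbols of the list satisfy \eqref{eq:T}.
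\end{proof}

Additive sharing attains the bound in (b), so the case $k=2$, $t\ge2$ is settled.

\subsection{DSSPs with Optimal Storage Overhead}

A nonempty set $S$ of users with $l\notin S$ is a \emph{stopping set} for $l$ if every symbol of $\Gamma_l(S)$ has at least two neighbors in $S$. Put $\mu=m/(n\log n)$. The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:exp}
Fix $K>1$, with $K<k-1$ if $k$ is constant. There are constants $\eta,\gamma\in(0,1)$ such that the following holds for large $n$. Let $W$ symbols be spread evenly, where $m\le W\le F(m-1)$. Then each user can be joined to one symbol at each of its nodes so that:
\begin{enumerate}
\item[(E1)] Every stopping set $S$ for any $l$ with $|S|\le\eta m$ has $|\Gamma_l(S)|>\frac76|S|$.
\item[(E2)] Every set $T$ of at most $\eta m$ symbols has $|\Gamma(T)|\ge|T|$. If also $|T|\ge\mu$, then $|\Gamma(T)|\ge K|T|$.
\item[(E3)] If no edge joins a set $S$ of users to a set $T$ of symbols, and $|S|,|T|\ge\eta m$, then $k$ is constant and $|S|+|T|\le(1-\gamma)m$.
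\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:match}
This graph has a matching covering all users. If $W=F(m-1)$, then for each $l$ the users other than $l$ can be matched to symbols outside $A_l$.
\end{lemma}
\begin{proof}
We check Hall's condition. A minimal set with $|\Gamma_l(S)|<|S|$ is a stopping set, since otherwise we could remove a user that is the only neighbor in $S$ of some symbol in $\Gamma_l(S)$. By (E1), any set violating either Hall condition therefore has more than $\eta m$ users.

Suppose $|\Gamma(S)|<|S|$, and let $T$ consist of all symbols not in $\Gamma(S)$. Then $|T|>m-|S|\ge|\Gamma(T)|$. By (E2), $|T|>\eta m$, which contradicts (E3).

Now let $W=F(m-1)$ and suppose $|\Gamma_l(S)|<|S|$. Let $T$ consist of the symbols outside $A_l$ that are not in $\Gamma_l(S)$. Since $h_l\ge m-1$ and $l\notin\Gamma(T)$, we have $|T|\ge m-|S|>|\Gamma(T)|$. The same contradiction follows.
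\end{proof}

\begin{theorem}\label{thm:perfect}
There is an absolute constant $n_0$ such that, for $n\ge n_0$, $3\le k\le n/2$, $m=\binom nk$ and $q>m$, the minimum storage of a communication-optimal, perfectly secure DSSP is exactly
\[
W=m-1+k\ceil{\frac{m-1}{n-k}}.
\]
\end{theorem}
\begin{proof}
The lower bound is Lemma~\ref{lem:lower}(a). Take the graph of Lemma~\ref{lem:exp} with $K=3/2$ and $W=F(m-1)$, and put distinct indeterminates on its edges. By Lemma~\ref{lem:match}, $D$ has a minor of order $m$, and each $D_l$ has a minor of order $m-1$, that is a nonzero polynomial. The product of these minors has degree at most $m$ in each variable. It is therefore nonzero at some point over $\Fq$, and Lemma~\ref{lem:linear} applies.
\end{proof}

\begin{theorem}\label{thm:trade}
For every $\epsilon\in(0,1/2]$ there is a constant $c$ with the following property. Let $n\ge c$, $3\le k\le n/2$, $m=\binom nk$, $1\le t\le m-1$ and $q\ge m^c$. Then the minimum overhead $\SO_t$ of a communication-optimal $t$-secure DSSP satisfies
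\[
\max\Big\{1,\rho-\frac{\epsilon k}n\Big\}\le\SO_t\le\max\Big\{1,\rho+\frac{\epsilon k}n\Big\}.
\]
\end{theorem}
\begin{proof}
The lower bound is Lemma~\ref{lem:lower}(c). For the upper bound, we may work along a sequence with $\log q/\log m\to\infty$. If $m-t\ge3km/n$, then $\rho\le1-k/(2n)$ and the claimed bound is $1$. It is enough to treat the largest such $t$, so assume $m-t\le4km/n$.

Choose $K$ as in Lemma~\ref{lem:exp} with $1/K\le1/(k-1)+\epsilon/40$, and put
\[
\alpha=\frac1K+\frac\epsilon{40}<1,\qquad h=\min\big\{m-1,\ceil{t+\alpha(m-t)+\mu}\big\}.
\]
Then $F(h)\le hn/(n-k)+k\le(\rho+\epsilon k/n)m$ for large $n$. If $h=m-1$, apply Theorem~\ref{thm:perfect}. Otherwise take the graph of Lemma~\ref{lem:exp} with $W=\max\{m,F(h)\}$. We claim that, for a constant $\delta>0$, every stopping set $S$ for $l$ with $|S|\le t$ satisfies
\begin{equation}\label{eq:surplus}
|\Gamma_l(S)|-|S|\ge\delta\min\{|S|,m-|S|\}.
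\end{equation}
For $|S|\le\eta m$ this follows from (E1). Otherwise let $T$ consist of the symbols outside $A_l$ that are not in $\Gamma_l(S)$. The left side of \eqref{eq:surplus} is $h_l-|S|-|T|$. If $|T|>\eta m$, then by (E3) $k$ is constant, and this quantity is at least $(\gamma-o(1))m$. If $|T|\le\eta m$, then (E2) gives $|T|\le\mu+(m-|S|)/K$, while
\[
h_l-|S|\ge t-|S|+\alpha(m-t)+\mu\ge\alpha(m-|S|)+\mu.
\]
This proves \eqref{eq:surplus}.

Put independent uniform elements of $\Fq\setminus\{0\}$ on the edges. The support $S$ of a linear dependency among the rows of $D_l$ is a stopping set. There are $(q-1)^{|S|}$ coefficient vectors with support $S$. Each annihilates a given column in $\Gamma_l(S)$ with probability at most $1/(q-1)$, independently over the columns. By \eqref{eq:surplus}, the probability that some $D_l$ has $t$ dependent rows is at most
\[
m\sum_{u\ge1}2m^u(q-1)^{-\delta u}=o(1).
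\]
By Lemma~\ref{lem:match} and the Schwartz--Zippel bound, $D$ has rank $m$ with probability at least $1-m/(q-1)$. Lemma~\ref{lem:linear} completes the proof.
\end{proof}

\noindent\textbf{Remark 1.} Put $\Delta=\frac{k-1}{k-2}\cdot\frac{km}n$. Theorem~\ref{thm:trade} gives $\SO_t=1$ exactly when $m-t$ is large in the following sense: $\SO_t=1$ if $m-t\ge(1+\epsilon)\Delta$, and $\SO_t>1$ if $m-t<(1-\epsilon)\Delta$. This is \eqref{eq:free}. In the first case the dealer needs no randomness.

\section{Perfectly Secure DSSP with Any Number of Users}\label{sec:budget}

Let $3\le k\le n/2$, $n<m\le\binom nk$ and $q>2m$. Here $k$ is a communication budget: we require $C\le km$, and $m$ may be much smaller than $\binom nk$. Define
\[
M_k(u)=\max_{j\le k}\binom uj,\qquad \nu=\min\{u:M_k(u)\ge m\},\qquad N=n-\nu.
\]
Thus $N$ counts the spare nodes. Implicit constants in this section are absolute unless indicated.

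\subsection{Using the Spare Nodes}

\begin{lemma}\label{lem:base}
If $m'\le\min\{m,M_r(v)\}$ with $r,v\ge1$, then there is a perfectly secure DSSP with $v$ nodes, $m'$ users, at most $r$ downloads per user, and storage $O(m')$.
\end{lemma}
\begin{proof}
We may assume $m'>v$. Take the least $j$ with $\binom vj\ge m'$, so that $2\le j\le\min\{r,v/2\}$. Take the least $u\ge2j$ with $\binom uj\ge m'$. Then $\binom uj<2m'$, because $\binom uj\le2\binom{u-1}j$ if $u>2j$, and $\binom{2j}j\le2\binom v{j-1}$. If $j=2$ or $u<n_0$, use additive sharing. Otherwise use Theorem~\ref{thm:perfect} on $u$ nodes, with random dummy secrets for the missing users.
\end{proof}

\begin{lemma}\label{lem:concat}
A perfectly secure DSSP with $m'$ users and storage $W'$ can be extended by $a$ new nodes to one with any number $m''\le am'$ of users and storage $W'+m''$. The largest number of downloads per user grows by at most one.
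\end{lemma}
\begin{proof}
Use the given DSSP to deliver independent uniform keys $z_1,\dots,z_{m'}$. Label the new users by distinct pairs $(i,j)\in[a]\times[m']$. New node $i$ stores the symbols $s_{i,j}+z_j$. User $(i,j)$ accesses this node and the old access set $A_j$.

Condition on all the secrets. The symbols $s_{i,j'}+z_{j'}$ with $j'\ne j$ are jointly uniform and independent of the content of $A_j$, which determines $z_j$. So the distribution of the view of user $(i,j)$ depends only on $s_{i,j}$.
\end{proof}

\subsection{Lower Bound and Optimality}

\begin{lemma}\label{lem:spare}
Consider a perfectly secure DSSP with $W=m+R$, and suppose that $C\le km$ or $k=\floor{n/2}$. Then $R\ge1$. Moreover, for every $L\ge2$ there is a constant $c_L$ such that $x=\floor{(1-1/L)m/(R+1)}$ satisfies
\[
x\le N+c_L\,\frac nk\log\Big(2+\frac{kx}n\Big).
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:hall}, $h_j\ge m-1$, so each $B_j$ holds at most $R+1$ symbols. Let $B$ be a uniformly random $B_j$, and let $p_i=\Pr(i\in B)$. Then $\sum_iw_ip_i\le R+1$. The nodes with $p_i>0$ hold at least $m$ symbols in total and at most $R+1$ each. Thus $m\le n(R+1)$, which gives $R\ge1$ and $u:=n-x\ge n/L$.

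We may assume $x>N$. The nodes with $p_i>L(R+1)/m$ hold at most $m/L$ symbols. Hence there is a set $X$ of $x$ nodes with $0<p_i\le L(R+1)/m$. Put $a=\sum_{i\in X}p_i\le L$. The entropy of $B\cap X$ is at most
\[
\sum_{i\in X}p_i\log(e/p_i)\le a\log(ex/a).
\]
Given $B\cap X$, the set $B\setminus X$ is uniform on a Sperner family on $u$ points. By the chain rule and \eqref{eq:lym},
\[
\log m\le a\log(ex/a)+\E\log\binom u{|B\setminus X|}.
\]
Put $\beta=\max\{1,(u-k)/(k+1)\}\ge u/(3k)$. Log-concavity gives $\binom uj\le M_k(u)\beta^{j-k}$ for all $j$. If $C\le km$ then $\E|B\setminus X|\le k-a$, and if $k=\floor{n/2}$ then $\beta=1$. In either case
\begin{equation}\label{eq:ent}
\log\frac m{M_k(u)}\le a\log\frac{ex}{a\beta}\le1+L\log\Big(1+\frac{3Lkx}n\Big).
\end{equation}
For $1\le v<n$, the ratio $M_k(v+1)/M_k(v)$ equals $(v+1)/(v+1-k)$ if $v\ge2k$, and is at least $3/2$ otherwise. So it is always at least $1+k/n$. Consequently
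\[
m>M_k(\nu-1)\ge(1+k/n)^{x-N-1}M_k(u).
\]
Comparing this with \eqref{eq:ent} proves the lemma.
\end{proof}

\begin{theorem}\label{thm:budget}
Let $3\le k\le n/2$, $n<m\le\binom nk$ and $q>2m$. The minimum overhead $\SO^*$ of a perfectly secure DSSP with $C\le km$ satisfies
\[
\SO^*=1+\Theta\Big(\frac1{N+n/k}\Big).
\]
If $kN/n\to\infty$ and $m/N\to\infty$, then $\SO^*=1+(1+o(1))/N$. For $k=\floor{n/2}$, both statements also hold with no constraint on $C$.
\end{theorem}
\begin{proof}
With $z=kx/n$, Lemma~\ref{lem:spare} reads $z\le kN/n+c_L\log(2+z)$. For $L=2$ this gives $m/(R+1)=O(N+n/k)$. Since $R\ge1$, the first lower bound follows. If $kN/n\to\infty$, it gives $x\le(1+o(1))N$ for every fixed $L$. Hence $R+1\ge(1-o(1))m/N$, which is the second lower bound.

For the upper bounds, note that $M_r(\nu)\le(n/r)M_{r-1}(\nu)$ for $1\le r\le k$. If $N\ge n/k$, then $\ceil{m/N}\le M_{k-1}(\nu)$. Lemmas~\ref{lem:base} and~\ref{lem:concat} then give storage $m+O(m/N)$.

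If $N<n/k$, then $\nu>2n/3$. For bounded $n$, additive sharing suffices. For large $n$ put $j=\min\{k,\floor{\nu/2}\}$, so that $(1-j/\nu)\binom\nu j=\binom{\nu-1}j<m\le\binom\nu j$. Theorem~\ref{thm:perfect} on $\nu$ nodes gives storage at most $m(1-j/\nu)^{-2}+j=m+O(km/n)$.

Finally, let $kN/n\to\infty$ and $m/N\to\infty$. Put $N_2=\lceil\sqrt{Nn/k}\,\rceil=o(N)$ and $N_1=N-N_2$. Both tend to infinity and eventually exceed $n/(k-1)$. Put $m_1=\ceil{m/N_1}$ and $m_2=\ceil{m_1/N_2}\le M_{k-2}(\nu)$. Apply Lemma~\ref{lem:base} with $m_2$ users, and then Lemma~\ref{lem:concat} with $N_2$ and with $N_1$ new nodes. The storage is $m+m_1+O(m_2)=m+(1+o(1))m/N$.
\end{proof}

\begin{corollary}
Let $n\to\infty$ and $q>2m$, with no constraint on communication. The minimum overhead under perfect secrecy tends to $1$ if and only if $m=o(M)$. If moreover $m/n\to\infty$, it equals $1+(1+o(1))/\log_2(M/m)$.
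\end{corollary}
\begin{proof}
The case $m\le n$ is trivial. Otherwise take $k=\floor{n/2}$. By Stirling's formula, $M/m=\Theta(2^N\sqrt{\nu/n})$. Since $1\le n/\nu\le N+1$, we have $\log_2(M/m)=N+O(\log(N+2))$. Now apply Theorem~\ref{thm:budget}.
\end{proof}

\noindent\textbf{Remark 2.} For fixed $k\ge3$ and $m=\binom nk$, the least value of $\SO-1$ under perfect secrecy is $(k+o(1))/n$ at optimal communication and $(1+o(1))/n$ in general. So the two costs cannot be minimized simultaneously, in contrast to Theorem~\ref{thm:weak}.

\section{Conclusion and Future Work}

We determined the storage needed for threshold and perfect secrecy at optimal communication, and the storage saved under perfect secrecy by a larger communication budget. Several questions remain. Theorems~\ref{thm:perfect} and~\ref{thm:trade} use random graphs and require large $n$, and we do not know whether Theorem~\ref{thm:perfect} holds for all $n\ge6$. When $m$ is not a binomial coefficient, Theorem~\ref{thm:budget} covers budgets within one symbol per user of the optimum, but the storage at exactly optimal communication remains open for $t\ge2$.

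\section*{Appendix\\ Proof of Lemma~\ref{lem:exp}}

A \emph{request} at node $i$ is a pair $(A,i)$, where $A$ is a user containing $i$. Each node has $d=km/n$ requests. Give each symbol at node $i$ either $\floor{d/w_i}$ or $\ceil{d/w_i}$ \emph{slots}, with $d$ slots at the node in total. A \emph{wiring} consists of a bijection between the requests and the slots at each node. It defines a download graph. Let $P$ be the uniform distribution on wirings.

For large $n$ we have $W\le3m$, $k\le\log_2m$ and $kn=O(m^{1/3})$. Since $m/n-1\le w_i\le m/(n-k)+2$, each symbol has between $k/3$ and $k+1$ slots. If $k$ is constant, then $d/w_i=k+O(1/n)$. In that case each symbol has at least $k-1$ slots, and all but $O(m/n)$ symbols have exactly $k$.

We use two standard facts repeatedly. First, suppose that a fraction $\theta_i$ of the slots at node $i$ is marked. Then any given distinct requests all land on marked slots with probability at most the product of their values $\theta_i$. Second, by Maclaurin's inequality, the $a$-th elementary symmetric polynomial of $u$ nonnegative numbers with mean $\theta$ is at most $\binom ua\theta^a$.

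\subsection*{Step 1: Excluding small stopping sets}

Call a stopping set $S$ for $l$ \emph{thin} if $|\Gamma_l(S)|\le7|S|/6$. A union bound does not exclude very small thin sets, so we condition on their absence. The argument is the lopsided local lemma for permutations \cite{ES,LS}, with a bound on the conditional distribution as in \cite{HSS}. We include the proof.

A \emph{pattern} $E$ is a partial wiring, viewed as a set of request--slot pairs. We identify it with the event that the wiring contains it. A pattern is \emph{bad} if, for some $l$ and some set of at most $12$ users, it wires exactly their requests outside $A_l$ and makes them a thin stopping set. A bad pattern uses $j\le14$ symbols, and has at least $2j$ and at most $168$ pairs.

Fix a request $(A,i)$ and a slot at node $i$. Consider the bad patterns that contain this pair and use $j$ symbols, with $|A\setminus A_l|=a\le j$. There are at most $(kn)^a$ choices for $A_l$, and $O(n^{j-a})$ choices for the other nodes holding these symbols. There are then $k^{O(1)}$ choices for the other users and for the partition of the requests according to their symbols.

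Reveal these requests one at a time, starting with $(A,i)$. It lands on the fixed slot with probability $1/d$. At least $j$ later requests must land on a prescribed symbol that has already appeared, and each does so with conditional probability $O(k/d)=O(n/m)$. Summing over $j\ge1$, the bad patterns containing the fixed pair have total probability at most $p/d$, where
\[
p=k^{O(1)}n^2/m=o(1/k).
\]
Thus the bad patterns through any one request or slot have total probability at most $p$.

For a family $\cB$ of bad patterns, let $\overline\cB$ be the event that none of them occurs. We prove by induction on $|\cB|$ that $P(\overline\cB)>0$ and that every pattern $E$ satisfies
\begin{equation}\label{eq:lll}
P(E\mid\overline\cB)\le(1-2p)^{-2|E|}P(E).
\end{equation}
For bad $E$ and large $n$, the factor on the right is at most $2$. By the induction hypothesis, given that a proper subfamily of $\cB$ is avoided, all bad patterns through a given request or slot are avoided with probability at least $1-2p$. This shows $P(\overline\cB)>0$. Let $\cB_0$ consist of the members of $\cB$ that share no request or slot with $E$. Treating the $2|E|$ requests and slots of $E$ in turn gives $P(\overline\cB\mid\overline{\cB_0})\ge(1-2p)^{2|E|}$.

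It remains to show $P(E\mid\overline{\cB_0})\le P(E)$. Let $E'$ be any pattern on the same requests, and let $U,U'$ be the slot sets of $E,E'$. Permute the slots within each node so that $E$ becomes $E'$, the set $U'\setminus U$ is mapped onto $U\setminus U'$, and all slots outside $U\cup U'$ are fixed. In a wiring containing $E$, each pair created by this permutation uses a request or a slot of $E$. So no member of $\cB_0$ is created, and $P(E\cap\overline{\cB_0})\le P(E'\cap\overline{\cB_0})$. Summing over the $1/P(E)$ choices of $E'$ proves \eqref{eq:lll}.

Let $P^*$ be $P$ conditioned on avoiding all bad patterns. An event determined by the wiring of the slots of $j$ fixed symbols is a disjoint union of patterns with at most $(k+1)j$ pairs. For such an event, \eqref{eq:lll} gives
\begin{equation}\label{eq:transfer}
P^*(\cdot)\le e^{o(1)j}P(\cdot).
\end{equation}
We show that each of (E1)--(E3) fails with $P^*$-probability $o(1)$.

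\subsection*{Step 2: Property (E1)}

Fix $l$, a size $13\le s\le\eta m$ with $\eta\le1/16$, and a set $T$ of $j$ symbols outside $A_l$, where $1\le j\le7s/6$. Mark the slots of $T$. The mean of $\theta_i$ over the $n-k$ nodes outside $A_l$ is at most $3j/m$. Put
\[
x=\max\{4s/m,\,m^{-1/2}\},\qquad\lambda=\frac{xm}{3j}\ge1,\qquad\zeta=\frac{mx^2}s\in[x,1].
\]
A stopping set $S$ with $\Gamma_l(S)=T$ has at least $2j$ requests outside $A_l$, all on marked slots. So the $P$-probability that such a set of size $s$ exists is at most $\lambda^{-2j}G^s/s!$, where
\[
G=\sum_{A\ne A_l}\ \prod_{i\in A\setminus A_l}\lambda\theta_i
\le\sum_{a=1}^k\binom ka\binom{n-k}ax^a
\le knx+(knx)^2+mx^3=O(mx^{7/3}).
\]
The last step uses $kn=O(m^{1/3})$ and $m^{-1/2}\le x\le1$. This event is determined by the slots of $T$. Apply \eqref{eq:transfer} and sum over the at most $(3em/j)^j$ sets $T$. The result is at most
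\[
O(1)^s\,\zeta^{s-j}x^{s/3}\le\big(O(x^{1/6})\big)^s.
\]
Now sum over $l$, $j$ and $s$. The sizes $s\le\sqrt m/4$ contribute $m\sum_{s\ge13}(O(m^{-1/12}))^s=o(1)$. For small $\eta$, the larger sizes contribute at most $m\sum_{s>\sqrt m/4}2^{-s}=o(1)$.

\subsection*{Step 3: Property (E2)}

Put $r=k$ if $k$ is constant, and $r=\ceil K+2$ otherwise. Then $r\ge3$ is a constant with $K<r-1$. Each symbol $y$ has at least $r_y$ slots, where $r_y=r$ except for $O(m/n)$ symbols with $r_y=r-1$.

Fix a set $T$ of $j\le\eta m$ symbols, with $\eta\le1/r$, and put $z=m/(rj)\ge1$. Mark $r_y$ slots of each $y\in T$. The mean $\theta$ of the $\theta_i$ is at most $1/(kz)$. Let $c_A$ be the number of requests of $A$ on marked slots, and let
\[
Y=\sum_A\max\{c_A-1,0\}\ \ge\ \sum_{y\in T}r_y-|\Gamma(T)|.
\]
Let $I_{A,B}$ indicate that all requests $(A,i)$ with $i\in B$ land on marked slots. Then
\[
z^Y\le\prod_A\Big(1+\sum_{B\subseteq A,\ |B|\ge2}z^{|B|-1}I_{A,B}\Big).
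\]
Expanding the product and using the two standard facts gives
\[
\E_P\,z^Y\le\exp\Big(\frac mz\sum_{a\ge2}\binom ka(z\theta)^a\Big)\le e^{m/z}=e^{rj}.
\]
For $K'\in\{1,K\}$, Markov's inequality yields $P(|\Gamma(T)|<K'j)\le e^{rj}\prod_{y\in T}z^{K'-r_y}$. Apply \eqref{eq:transfer} and sum over all $T$ of size $j$. The result is at most
\begin{equation}\label{eq:E2}
\frac{O(1)^j}{j!}\Big(\sum_yz^{K'-r_y}\Big)^j\le\Big(O\big(z^{K'+1-r}(1+z/n)\big)\Big)^j.
\end{equation}
For $K'=1$ the base in \eqref{eq:E2} is $O(j/m+1/n)$. So the sum over $1\le j\le\eta m$ is $o(1)$ for small $\eta$. For $K'=K$ and $j\ge\mu$, we have $1/(r\eta)\le z\le n\log n$. Since $K+1-r<0$, the base is at most $1/2$ for small $\eta$ and large $n$. The sum over these $j$ is also $o(1)$. We now fix $\eta$.

\subsection*{Step 4: Property (E3)}

By \eqref{eq:transfer}, it suffices to bound the $P$-probability of failure by $e^{-\Omega(m)}$.

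First let $k\to\infty$. Mark the slots of a set $T$ of at least $\eta m$ symbols. The mean of the $\theta_i$ is at least $\eta/3$. With $s=\ceil{\eta m}$, the probability that some $s$ users avoid $T$ is at most
\[
\frac1{s!}\Big(\sum_A\prod_{i\in A}(1-\theta_i)\Big)^s\le\Big(\frac e\eta(1-\eta/3)^k\Big)^s=e^{-\omega(m)}.
\]
There are at most $2^{3m}$ sets $T$, so this case is complete.

Now let $k$ be constant, and suppose $S,T$ violate (E3). Then $\sigma=|S|/m$ lies in $[\eta,1-\eta/2]$, since $|\Gamma(T)|\ge(k-1)|T|/k$. Let $Q$ be the set of slots wired to $S$. At most $k\gamma m+O(m/n)$ slots belong neither to $Q$ nor to a symbol of $T$. Call a symbol \emph{exceptional} if it does not have exactly $k$ slots, or if it has slots both inside and outside $Q$. There are at most $2k\gamma m$ exceptional symbols.

We take a union bound over such pairs $(S,Q)$. Fix the numbers $d_i$ of members of $S$ containing $i$. There are at most $(d+1)^n=e^{o(m)}$ choices. Put $\Pi=\prod_i\binom d{d_i}$. A given $S$ is wired onto a given $Q$ with probability $1/\Pi$.

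Shearer's lemma \cite{CGFS} states that if each point of a ground set lies in $k$ of the sets $V_i$, then every family $\mathcal F$ of subsets satisfies $|\mathcal F|^k\le\prod_i|\{S\cap V_i:S\in\mathcal F\}|$. Taking $V_i$ to be the users containing $i$ shows that there are at most $\Pi^{1/k}$ choices for $S$.

The exceptional symbols and their slots in $Q$ can be chosen in at most $e^{f(\gamma)m}$ ways, where $f(\gamma)\to0$ as $\gamma\to0$. At node $i$, the rest of $Q$ consists of a determined number $x_i$ of the remaining $v_i$ symbols. Since $\binom{v_i}{x_i}^k\le\binom{kv_i}{kx_i}\le\binom d{d_i}$, there are at most $e^{f(\gamma)m}\Pi^{1/k}$ choices for $Q$. The total probability for these $d_i$ is therefore at most
\begin{equation}\label{eq:Pi}
e^{f(\gamma)m}\,\Pi^{2/k-1}\le e^{f(\gamma)m}\,\Pi^{-1/3}.
\end{equation}

It remains to bound $\Pi$ from below. Put $\sigma_i=d_i/d$, and choose independent uniform nodes $i,i'$. Given these, independently choose uniform users $A\ni i$, $A'\ni i'$ and $B\supseteq\{i,i'\}$. Then $A$ and $A'$ are independent and uniform, so $S$ separates them with probability $2\sigma(1-\sigma)$. Given $i$ alone, $A$ and $B$ are independent and uniform in $V_i$, so $S$ separates them with probability $2\sigma_i(1-\sigma_i)$. The same holds for $A'$ and $B$ given $i'$. Hence $\sum_i\sigma_i(1-\sigma_i)\ge n\sigma(1-\sigma)/2$. As $\binom d{d_i}\ge2^{\min\{d_i,d-d_i\}}$, we obtain
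\[
\Pi\ge2^{km\sigma(1-\sigma)/2}\ge2^{k\eta m/8}.
\]
For small enough $\gamma$, the sum of \eqref{eq:Pi} over all choices of the $d_i$ is $e^{-\Omega(m)}$. This proves Lemma~\ref{lem:exp}. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{Shamir} A. Shamir, ``How to share a secret,'' \emph{Commun. ACM}, vol. 22, 1979.
\bibitem{Blakley} G. R. Blakley, ``Safeguarding cryptographic keys,'' in \emph{Proc. National Computer Conference}, 1979.
\bibitem{SM} M. Soleymani and H. Mahdavifar, ``Distributed multi-user secret sharing,'' \emph{IEEE Trans. Inf. Theory}, vol. 67, 2021; arXiv:1801.04384.
\bibitem{KMM} A. Khalesi, M. Mirmohseni, and M. A. Maddah-Ali, ``The capacity region of distributed multi-user secret sharing,'' arXiv:2103.01568.
\bibitem{WLK} J. Wu, N. Liu, and W. Kang, ``The capacity region of distributed multi-user secret sharing under the perfect privacy condition,'' arXiv:2302.03920.
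\bibitem{CAKL} R. Chigullapally, H. Athi, N. Karamchandani, and V. Lalitha, ``On distributed multi-user secret sharing with multiple secrets per user,'' arXiv:2312.15763.
\bibitem{PSW} M. B. Paterson, D. R. Stinson, and R. Wei, ``Combinatorial batch codes,'' \emph{Adv. Math. Commun.}, vol. 3, 2009.
\bibitem{Di} C. Di, D. Proietti, I. E. Telatar, T. J. Richardson, and R. L. Urbanke, ``Finite-length analysis of low-density parity-check codes on the binary erasure channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 48, 2002.
\bibitem{Lubell} D. Lubell, ``A short proof of Sperner's lemma,'' \emph{J. Combin. Theory}, vol. 1, 1966.
\bibitem{Clements} G. F. Clements, ``The minimal number of basic elements in a multiset antichain,'' \emph{J. Combin. Theory Ser. A}, vol. 25, 1978.
\bibitem{GHKLR} J. R. Griggs, S. Hartmann, T. Kalinowski, U. Leck, and I. T. Roberts, ``Minimum weight flat antichains of subsets,'' arXiv:1704.00067.
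\bibitem{Kis} \'A. Kisv\"olcsey, ``Flattening antichains,'' \emph{Combinatorica}, vol. 26, 2006.
\bibitem{ES} P. Erd\H{o}s and J. Spencer, ``Lopsided Lov\'asz local lemma and Latin transversals,'' \emph{Discrete Appl. Math.}, vol. 30, 1991.
\bibitem{LS} L. Lu and L. Sz\'ekely, ``Using Lov\'asz local lemma in the space of random injections,'' \emph{Electron. J. Combin.}, vol. 14, R63, 2007.
\bibitem{HSS} B. Haeupler, B. Saha, and A. Srinivasan, ``New constructive aspects of the Lov\'asz local lemma,'' \emph{J. ACM}, vol. 58, 2011.
\bibitem{CGFS} F. R. K. Chung, R. L. Graham, P. Frankl, and J. B. Shearer, ``Some intersection theorems for ordered sets and graphs,'' \emph{J. Combin. Theory Ser. A}, vol. 43, 1986.
\end{thebibliography}
\end{document}
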